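\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath, amsfonts, amsthm, amssymb, hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}{Definition}

\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\col}{col}

\begin{document}

\title{Partitions of the space of flats into convex sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A set of $k$-flats in $\mathbb R^d$ is \emph{convex} in the sense of Goodman and Pollack if it consists of all common transversals of some family of convex point sets. Goodman and Pollack split the space of all $k$-flats into $\binom{d-1}{k}+1$ nonempty convex sets, and left open how few parts a nontrivial partition of this kind can have.

We show that for $1\le k\le d-1$ the answer is $d-k+1$, so that it depends only on the codimension. Every larger finite number of parts also occurs, and the parts can be taken dense and invariant under translations.

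The optimal partitions are built by transfinite recursion. We also give explicit semialgebraic partitions, which improve on the Goodman--Pollack bound whenever $2\le k\le d-2$ and are optimal in codimension two.
\end{abstract}

\maketitle

\section{Introduction}

Throughout the paper a \emph{$k$-flat} is an affine subspace of dimension $k$. We write $M(d,k)$ for the space of $k$-flats in $\mathbb R^d$ and $G(d,k)$ for the Grassmannian of linear $k$-subspaces. The \emph{direction} of a flat is the linear subspace of which it is a translate. We put $[n]=\{1,\ldots,n\}$.

\begin{defn}
Given a family $\mathcal K$ of convex subsets of $\mathbb R^d$, let $\mathcal T_k(\mathcal K)$ be the set of $k$-flats that meet each $K\in\mathcal K$. A set $\mathcal F\subseteq M(d,k)$ is \emph{convex} if $\mathcal F=\mathcal T_k(\mathcal K)$ for some $\mathcal K$.
\end{defn}

This definition is due to Goodman and Pollack~\cite{gp1995}. The family $\mathcal K$ may be infinite, and its members need not be closed or bounded. For $k=0$ we recover the usual convex sets.

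A half-space and its complement split the points of $\mathbb R^d$ into two convex sets. The lines of $\mathbb R^3$ have no such splitting, although they can be split into three convex sets. The partition problem of Goodman and Pollack asks for the least $n\ge2$ such that $M(d,k)$ is a disjoint union of $n$ nonempty convex sets. We solve it for all $k$ and $d$.

\begin{thm}
\label{main}
Let $1\le k\le d-1$ and $n\ge 2$. The space $M(d,k)$ has a partition into $n$ nonempty convex sets if and only if
$$
n\ge d-k+1.
$$
\end{thm}

The two directions follow from the next two statements. Here $\mathfrak c$ is the cardinality of the continuum.

\begin{thm}
\label{lower}
Let $k\ge1$ and $n\le d-k$. If $M(d,k)$ is covered by convex sets $\mathcal F_1,\ldots,\mathcal F_n$, none of which is the whole of $M(d,k)$, then two of them have a flat in common.
\end{thm}

\begin{thm}
\label{upper}
Let $1\le k\le d-1$ and $n\ge d-k+1$. Let $\mathcal D\subset G(d,k)$ have cardinality less than $\mathfrak c$, and let $\chi:\mathcal D\to[n]$ be any map. Then there is a partition
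$$
M(d,k)=\mathcal F_1\sqcup\dots\sqcup\mathcal F_n
$$
into translation-invariant convex sets such that, for every $V\in\mathcal D$, the flats of direction $V$ belong to $\mathcal F_{\chi(V)}$.
\end{thm}

Theorem~\ref{lower} gives the ``only if'' part of Theorem~\ref{main}, and Theorem~\ref{upper} with a surjective $\chi$ gives the ``if'' part. If $\mathcal D$ is countable and each $\chi^{-1}(i)$ is dense in $G(d,k)$, then all the parts are dense in $M(d,k)$.

Theorem~\ref{upper} uses the axiom of choice. In Section~\ref{semialg-sec} we construct explicit partitions, and in Section~\ref{complex-sec} we carry Theorem~\ref{main} over to complex flats.

Goodman and Pollack~\cite{gp1995} showed that two parts do not suffice for $1\le k\le d-2$, and they used the Schubert cell decomposition to obtain a partition with $\binom{d-1}{k}+1$ parts. See~\cite{gpw1993,goo1998} for expositions of their theory. We know of no later improvement of these bounds. They are quoted from memory, and no proof below depends on them. By Theorem~\ref{main}, the upper bound of Goodman and Pollack is sharp for lines and hyperplanes, and for no $k$ in between. For $d=2k$ it grows exponentially in $k$, while the true value is $k+1$. The recursion in the proof of Theorem~\ref{upper} is of the kind that Mazurkiewicz~\cite{maz1914} used to construct a planar set meeting every line in exactly two points.

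\section{Translation-invariant convex sets of flats}
\label{invariant-sec}

From now on $c=d-k$. For $L\in M(d,k)$ let $L^\perp\in G(d,c)$ be the orthogonal complement of the direction of $L$. Thus $p\in L^\perp$ exactly when the function $x\mapsto\langle p,x\rangle$ is constant on $L$.

\begin{defn}
For a set $P\subseteq\mathbb R^d\setminus\{0\}$ put
$$
\mathcal F(P)=\{L\in M(d,k) : L^\perp\cap P=\emptyset\}.
$$
\end{defn}

\begin{lem}
\label{convex-lem}
For every $P$ the set $\mathcal F(P)$ is convex and translation-invariant.
\end{lem}

\begin{proof}
Invariance is clear, since $L^\perp$ depends only on the direction of $L$. Let $\mathcal K$ consist of the hyperplanes
$$
\{x:\langle p,x\rangle=0\}\quad\text{and}\quad\{x:\langle p,x\rangle=1\},\qquad p\in P.
$$
If $p\notin L^\perp$, then $\langle p,\cdot\rangle$ takes all real values on $L$, so $L$ meets both hyperplanes corresponding to $p$. If $p\in L^\perp$, then $L$ misses at least one of them. Hence $\mathcal F(P)=\mathcal T_k(\mathcal K)$.
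\end{proof}

So, to split $M(d,k)$ into $n$ convex sets, it is enough to find sets $P_1,\ldots,P_n\subseteq\mathbb R^d\setminus\{0\}$ such that
\begin{equation}
\label{exact}
\text{every $W\in G(d,c)$ is disjoint from exactly one of the sets $P_i$.}
\end{equation}
Both of our constructions are of this form.

\section{Proof of Theorem~\ref{lower}}
\label{lower-sec}

We use the standard fact that
\begin{equation}
\label{intcl}
\inte(\cl K)=\inte K
\end{equation}
for every convex set $K\subseteq\mathbb R^d$; see~\cite[Section~6]{roc1970}. Write $\mathcal F_i=\mathcal T_k(\mathcal K_i)$ and consider the closed convex point sets
$$
C_i=\bigcap_{K\in\mathcal K_i}\cl K,\qquad i\in[n].
$$
Since $\mathcal F_i\ne M(d,k)$, some $K\in\mathcal K_i$ differs from $\mathbb R^d$. By~\eqref{intcl} so does its closure. Hence $C_i\ne\mathbb R^d$ for every $i$.

We claim that the sets $C_i$ cover $\mathbb R^d$. Suppose that a point $x$ lies in none of them. For each $i$ choose $K_i\in\mathcal K_i$ with $x\notin\cl K_i$, and a linear function $f_i$ such that
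$$
f_i(y)<f_i(x)\quad\text{for all } y\in K_i.
$$
The common kernel of $f_1,\ldots,f_n$ has dimension at least $d-n\ge k$, so it contains some $V\in G(d,k)$. Each $f_i$ has the constant value $f_i(x)$ on the flat $x+V$. This flat therefore misses every $K_i$ and belongs to no $\mathcal F_i$, which is a contradiction.

The sets $C_i$ with empty interior are nowhere dense, and there are finitely many of them. So the union of the remaining sets is dense. It is also closed, and thus equals $\mathbb R^d$. As no single $C_i$ is the whole space, there are $i\ne j$ and points
$$
x\in\inte C_i,\qquad y\in\inte C_j.
$$
By~\eqref{intcl}, the point $x$ lies in every member of $\mathcal K_i$, and $y$ lies in every member of $\mathcal K_j$. Since $k\ge1$, some $k$-flat passes through both points. It belongs to $\mathcal F_i\cap\mathcal F_j$. \qed

\section{Proof of Theorem~\ref{upper}}
\label{upper-sec}

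In this section $1\le c\le n-1$. We build the sets in~\eqref{exact} by adding one vector at a time, each in general position inside a given subspace.

\begin{lem}
\label{avoid-lem}
Let $W$ be a real vector space of dimension $c\ge1$. Given fewer than $\mathfrak c$ proper subspaces of $W$, there is a nonzero vector of $W$ that lies in none of them.
\end{lem}

\begin{proof}
Take a basis $w_1,\ldots,w_c$ and consider the nonzero vectors
$$
p(t)=w_1+tw_2+\dots+t^{c-1}w_c,\qquad t\in\mathbb R.
$$
A proper subspace lies in the kernel of a nonzero linear function, so it contains $p(t)$ for at most $c-1$ values of $t$. Hence fewer than $\mathfrak c$ values of $t$ are excluded.
\end{proof}

\begin{defn}
A \emph{colored vector} is a pair $(p,i)$ with $p\in\mathbb R^d\setminus\{0\}$ and $i\in[n]$. For a set $S$ of colored vectors and a linear subspace $U\subseteq\mathbb R^d$ put
$$
\col_S(U)=\{i\in[n] : (p,i)\in S\text{ for some }p\in U\}.
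$$
We call $S$ \emph{admissible} if
\begin{enumerate}
\item[(A)] $|\col_S(U)|\le\dim U$ whenever $\dim U<c$;
\item[(B)] $|\col_S(U)|\le n-1$ whenever $\dim U=c$.
\end{enumerate}
\end{defn}

Condition (B) is one half of~\eqref{exact}, and condition (A) is what allows us to preserve it. The empty set is admissible. A violation of (A) or (B) involves finitely many colored vectors, so the union of an increasing chain of admissible sets is admissible.

Put
$$
\mathcal W=\{V^\perp : V\in\mathcal D\}\subset G(d,c).
$$

\begin{lem}
\label{step-lem}
Let $S$ be admissible and $|S|<\mathfrak c$. Let $W\in G(d,c)$ satisfy $|\col_S(W)|\le n-2$, and let $i\in[n]$. Then there is a nonzero $p\in W$ such that $S\cup\{(p,i)\}$ is admissible and $p$ lies in no member of $\mathcal W\setminus\{W\}$.
\end{lem}

\begin{proof}
Let $\mathcal U$ be the family of all subspaces that are spanned by finitely many vectors occurring in $S$ and do not contain $W$. The zero subspace is included. Then $|\mathcal U|<\mathfrak c$. Every member of $\mathcal U\cup(\mathcal W\setminus\{W\})$ meets $W$ in a proper subspace of $W$. By Lemma~\ref{avoid-lem} we can choose a nonzero $p\in W$ outside all these subspaces. Put $S'=S\cup\{(p,i)\}$.

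We have to check (A) and (B) for the subspaces $U$ with $p\in U$ and $\dim U\le c$, since the other subspaces of dimension at most $c$ gain no color. For $U=W$ we have $|\col_{S'}(W)|\le n-1$ by assumption.

Let $U\ne W$, and let $U_0$ be the span of those vectors occurring in $S$ that lie in $U$. Since $\dim U\le\dim W$, the subspace $U$ does not contain $W$. Neither does $U_0$, so $U_0\in\mathcal U$ and $p\notin U_0$. It follows that
$$
\dim U_0\le\dim U-1<c.
$$
We have $\col_S(U)=\col_S(U_0)$, and condition (A) for $S$ gives
$$
|\col_{S'}(U)|\le|\col_S(U_0)|+1\le\dim U_0+1\le\dim U.
$$
If $\dim U<c$, this is (A). If $\dim U=c$, it implies (B), because $c\le n-1$.
\end{proof}

Now we prove the theorem. Identify $\mathfrak c$ with the least ordinal of that cardinality, and list the elements of $G(d,c)$ without repetition as $W_\alpha$, $\alpha<\mathfrak c$. We define an increasing chain of admissible sets $S_\alpha$, $\alpha\le\mathfrak c$. Start with $S_0=\emptyset$, and take unions at limit ordinals. To pass from $S_\alpha$ to $S_{\alpha+1}$, apply Lemma~\ref{step-lem} to $W=W_\alpha$ repeatedly, each time with a color that $W_\alpha$ does not yet have, until $W_\alpha$ has $n-1$ colors.

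At most $n-1$ colored vectors are added at each stage. Hence $|S_\alpha|\le(n-1)|\alpha|<\mathfrak c$ for $\alpha<\mathfrak c$, and the lemma is always applicable.

Suppose that $W_\alpha=V^\perp$ with $V\in\mathcal D$. By the last clause of Lemma~\ref{step-lem}, no vector added at an earlier stage lies in $W_\alpha$. So $W_\alpha$ has no colors yet, and at this stage we use precisely the $n-1$ colors different from $\chi(V)$.

Let $S=S_{\mathfrak c}$ and $P_i=\{p:(p,i)\in S\}$. Every $W\in G(d,c)$ has at least $n-1$ colors by construction, and at most $n-1$ by (B). Thus~\eqref{exact} holds. For $V\in\mathcal D$ the color missing from $V^\perp$ is $\chi(V)$. By Lemma~\ref{convex-lem}, the sets $\mathcal F_i=\mathcal F(P_i)$ form the required partition. \qed

\section{Semialgebraic partitions}
\label{semialg-sec}

The bound of Goodman and Pollack can also be improved without the axiom of choice.

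\begin{thm}
\label{semialg}
For $1\le k\le d-2$ the space $M(d,k)$ has a partition into
$$
\binom{d-2}{k}+\binom{d-3}{k-1}+1
$$
nonempty, translation-invariant, semialgebraic convex sets.
\end{thm}

For $k\ge2$ this number is smaller than $\binom{d-1}{k}+1$ by $\binom{d-3}{k-2}>0$. We start from the Schubert cells, as in~\cite{gp1995}, but replace the last entry of the Schubert symbol by one of two colors. The coloring comes from the next lemma.

\begin{lem}
\label{bicolor-lem}
Let $d\ge2$ and $\lambda=1/\cos\frac{\pi}{2d}$. For $x\in\mathbb R^d\setminus\{0\}$ put
$$
\varepsilon(x)=\left\lfloor\log_\lambda\frac{\|x\|_2}{\|x\|_\infty}\right\rfloor\bmod 2.
$$
The function $\varepsilon$ is semialgebraic, is invariant under multiplication by nonzero scalars, and takes both values on every two-dimensional linear subspace.
\end{lem}

\begin{proof}
The ratio $\|x\|_2/\|x\|_\infty$ is a semialgebraic, scale-invariant function with values in $[1,\sqrt d]$. So the integer part takes finitely many values, and the first two claims follow.

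A two-dimensional subspace $E$ meets the cube $[-1,1]^d$ in a polygon with at most $2d$ sides, which has the origin in its relative interior. Let $r$ and $R$ be the least and the greatest Euclidean norm of a boundary point of this polygon. Some side is seen from the origin at an angle of at least $\pi/d$. The line through this side is at distance at least $r$ from the origin. One endpoint of the side makes an angle of at least $\pi/(2d)$ with the perpendicular from the origin to that line. Hence $R\ge\lambda r$.

On the boundary of the polygon $\|x\|_\infty=1$, and $\|x\|_2$ takes all values in $[r,R]$. Two boundary points of norms $r$ and $\lambda r$ have different values of $\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{semialg}]
Here $2\le c\le d-1$. For $x\ne0$ let $\iota(x)$ be the least index $i$ with $x_i\ne0$. By Gaussian elimination, $\iota$ takes exactly $c$ values $j_1<\dots<j_c$ on the nonzero vectors of a subspace $W\in G(d,c)$. We call them the \emph{pivots} of $W$. The vectors of $W$ with $\iota(x)=j_c$ are proportional to each other.

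We say that $W$ has \emph{type} $*$ if $j_1>1$. Otherwise its type is the pair $(J,e)$, where
$$
J=\{j_1,\ldots,j_{c-1}\}
$$
and $e$ is the value of $\varepsilon$ on the vectors of $W$ with $\iota(x)=j_c$. Thus $1\in J\subseteq[d-1]$ and $|J|=c-1$. To each type we assign a set of nonzero vectors:
\begin{align*}
U_*&=\{x:\iota(x)>1\},\\
U_{(J,e)}&=\{x:\iota(x)\in J\}\cup\{x:\iota(x)>\max J,\ \varepsilon(x)=e\}.
\end{align*}

We claim that $W\setminus\{0\}\subseteq U_\tau$ if and only if $W$ has type $\tau$. The ``if'' part and the case $\tau=*$ are immediate. Suppose that $W\setminus\{0\}\subseteq U_{(J,e)}$. Then $\varepsilon$ equals $e$ on the nonzero vectors of
$$
W'=\{x\in W : x_i=0\text{ for all }i\le\max J\},
$$
so $\dim W'\le1$ by Lemma~\ref{bicolor-lem}. Hence at most one pivot of $W$ exceeds $\max J$, and all other pivots lie in $J$. Since there are $c$ pivots, they consist of all elements of $J$ and exactly one larger index. So $W$ has type $(J,e)$.

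By the claim, the complements $P_\tau$ of the sets $U_\tau$ in $\mathbb R^d\setminus\{0\}$ satisfy~\eqref{exact}. The convex sets $\mathcal F(P_\tau)$ therefore partition $M(d,k)$. They are semialgebraic by the Tarski--Seidenberg theorem.

It remains to count the types that occur. Type $*$ occurs because $c\le d-1$. Type $(J,e)$ occurs exactly when some $x\ne0$ has $\iota(x)>\max J$ and $\varepsilon(x)=e$: such an $x$ and the standard basis vectors indexed by $J$ span a subspace of this type. If $\max J=d-1$, exactly one value of $e$ is possible. If $\max J\le d-2$, both are possible by Lemma~\ref{bicolor-lem}. There are $\binom{d-2}{c-2}$ sets $J$, and $\binom{d-3}{c-2}$ of them have $\max J\le d-2$. So the number of nonempty parts is
$$
1+\binom{d-2}{c-2}+\binom{d-3}{c-2}=1+\binom{d-2}{k}+\binom{d-3}{k-1}.\qedhere
$$
\end{proof}

For $k=d-2$ we obtain the following, which is optimal by Theorem~\ref{main}.

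\begin{cor}
For every $d\ge3$ the $(d-2)$-flats of $\mathbb R^d$ can be partitioned into three nonempty semialgebraic convex sets.
\end{cor}

For example, take $d=4$ and $k=2$. One part consists of the planes that contain a line parallel to the first coordinate axis. Every other plane lies in a unique hyperplane parallel to this axis, and it goes to the second or the third part according to the value of $\varepsilon$ on a normal vector of that hyperplane.

Theorem~\ref{semialg} is also optimal for $k=1$, where it gives $d$ parts. For $2\le k\le d-3$ we do not know whether the minimum $d-k+1$ can be attained with semialgebraic parts, or even with Borel parts.

\section{Flats in $\mathbb C^d$}
\label{complex-sec}

Call a set of complex $k$-flats in $\mathbb C^d$ \emph{convex} if it consists of all complex $k$-flats that meet each member of some family of convex subsets of $\mathbb C^d=\mathbb R^{2d}$. The least number of parts is then determined by the complex codimension.

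\begin{thm}
Let $1\le k\le d-1$ and $n\ge2$. The complex $k$-flats of $\mathbb C^d$ can be partitioned into $n$ nonempty convex sets if and only if $n\ge d-k+1$.
\end{thm}

\begin{proof}
In Section~\ref{lower-sec} write each real linear function $f_i$ as the real part of a complex linear function $g_i$. For $n\le d-k$ the common kernel of $g_1,\ldots,g_n$ contains a complex subspace $V$ of dimension $k$, and each $f_i$ is constant on $x+V$. Any two points lie on a complex $k$-flat, so the rest of the argument is unchanged.

In Sections~\ref{invariant-sec} and~\ref{upper-sec} take all spans and dimensions over $\mathbb C$, and define $L^\perp$ by the bilinear form $\langle p,x\rangle=\sum_i p_ix_i$. The hyperplanes in Lemma~\ref{convex-lem} become complex hyperplanes, which are convex sets, and a nonconstant complex affine function on a complex flat takes all complex values. The recursion uses only linear algebra and the fact that both the field and the Grassmannian have cardinality $\mathfrak c$. With a surjective $\chi$ it gives a partition into $n$ nonempty convex sets for every $n\ge d-k+1$.
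\end{proof}

\end{document}
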